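\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[An isoperimetric problem for space curves]{The shortest closed space curves with prescribed area and volume vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

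\begin{abstract}
We solve the isoperimetric problem for closed curves in $\R^3$ with prescribed area vector and volume vector. Its critical points are known to be the closed Kirchhoff rods. We show that for all data the minimizer is unique up to rigid motions, and that it belongs to the family of two-lobed rods leading from the circle to Euler's figure-eight elastica. In addition, we obtain a sharp remainder term in the isoperimetric inequality for space curves, and we prove that the two-lobed rods are orbitally stable under the vortex filament equation, regardless of their amplitude.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with minimizing the length $L[\gamma]$ of an oriented closed Lipschitz curve $\gamma$ in $\R^3$ for given \textit{area vector} and \textit{volume vector}
\[
 \cA[\gamma]:=\frac12\oint\gamma\times\mathrm{d}\gamma,\qquad
 \cV[\gamma]:=\frac13\oint\gamma\times(\gamma\times\mathrm{d}\gamma)=-\frac12\oint|\gamma|^2\dd\gamma .
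\]
For a unit vector $n$, the number $\langle\cA,n\rangle$ is the signed area of the projection of $\gamma$ along $n$. The number $2\pi\langle\cV,n\rangle$ is the signed volume enclosed by revolving $\gamma$ around the axis $\R n$. In fluid dynamics, $\cA$ and $\cV$ are the linear and angular impulse of a vortex ring. Together with $L$, they are conserved by the \textit{vortex filament equation}
\begin{equation}\label{eq:VFE}
 \partial_t\gamma=\partial_s\gamma\times\partial_s^2\gamma,
\end{equation}
where $s$ denotes arclength (cf.\ \cite{Ricca}).

More precisely, for $(A,V)\in\R^3\times\R^3$ with $(A,V)\neq(0,0)$ we minimize $L$ in the admissible set
\[
 \mathcal{C}(A,V):=\{\gamma \text{ closed Lipschitz curve}\mid \cA[\gamma]=A,\ \cV[\gamma]=V\}.
\]
A proper rigid motion $x\mapsto Rx+b$ changes $(\cA,\cV)$ into $(R\cA,R\cV+b\times R\cA)$. The orbit of $(A,V)$ is therefore determined by the two numbers
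\[
 a:=|A|,\qquad v:=\begin{cases}\langle A,V\rangle/|A|&\text{if }A\neq0,\\ |V|&\text{if }A=0.\end{cases}
\]
We write $a[\gamma]$ and $v[\gamma]$ for these invariants of a curve. If $a>0$, then passing from $\gamma$ to $-\gamma$ preserves $a$ and changes the sign of $v$.

Chern, Kn\"oppel, Pedit and Pinkall \cite{CKPP} observed that the critical points of this problem are the elastic curves in the sense of Kirchhoff, i.e., the centerlines of elastic rods \cite{LS}. Recently Gross, Jammula and Chern \cite{GJC} posed it as the analogue for space curves of the classical isoperimetric problem, and used it to characterize elastic curves. The same curves are Kida's vortex filaments that move without change of form \cite{Kida}. The closed ones were classified by Ivey and Singer \cite{IS}. They form infinitely many one-parameter families and include torus knots. For planar curves the problem is part of the generalized Dido problem \cite{Sachkov,AH}. However, a closed planar curve always has $\langle\cA,\cV\rangle=0$, so only the cases $v=0$ and $a=0$ occur there.

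To our knowledge the following questions have remained open in space.
\begin{itemize}
 \item[(Q1)] Which of the closed rods are \textit{minimizers}, and is the minimizer unique?
 \item[(Q2)] Which \textit{sharp inequalities} relate $L$, $\cA$ and $\cV$?
 \item[(Q3)] Are the noncircular minimizers \textit{stable} solutions of \eqref{eq:VFE}?
\end{itemize}
The classification of critical points does not answer (Q1) by itself, since one would have to compare infinitely many families that are given by transcendental closing conditions.

Our first result answers (Q1) completely. It involves the \textit{two-lobed rods}, which are closed rods whose distance from their symmetry axis has exactly two maxima. They are described in terms of elliptic functions in Definition~\ref{def:rod}. The figure-eight elastica is one of them.

\begin{theorem}[Classification of minimizers]\label{thm:main}
For every $(A,V)\neq(0,0)$ there is a minimizer of $L$ in $\mathcal{C}(A,V)$, and it is unique up to proper rigid motions and orientation-preserving reparametrization. Up to similarity, it is
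\begin{itemize}
 \item[(i)] the once covered circle if $v=0$;
 \item[(ii)] a two-lobed rod $\gamma_{q,h}$ if $v\neq0$ and $a>0$;
 \item[(iii)] the once covered figure-eight elastica $\gamma_*$ if $a=0$.
\end{itemize}
Conversely, every two-lobed rod is the minimizer for its own area and volume vectors.
\end{theorem}

Thus the formulae \eqref{eq:Lav} below describe the least possible length for all data. Concerning (Q2), there are also two bounds in closed form. Let $\K$ and $\E$ be the complete elliptic integrals, and let $q_*\simeq0.90891$ be the zero of $2\E-\K$.

\begin{theorem}[Sharp inequalities]\label{thm:ineq}
Every nonconstant closed Lipschitz curve in $\R^3$ satisfies
\begin{align}
 L^2-4\pi a&\geq 8\sqrt3\,\pi^2\,\frac{|v|}{L},\label{eq:ineq1}\\
 L^3&\geq 48\,\K(q_*)^2\,|v|.\label{eq:ineq2}
\end{align}
Both constants are optimal. Equality holds in \eqref{eq:ineq1} only for once covered circles, and in \eqref{eq:ineq2} only for once covered figure-eight elasticae.
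\end{theorem}

We turn to (Q3). Linear stability of closed Kida filaments has been investigated in \cite{CI11,CKL}. The following result is nonlinear, holds for the whole two-lobed family, and does not require the curvature of the perturbation to be small. In it, all curves are parametrized over $\R/\Z$ with constant speed.

\begin{theorem}[Orbital stability]\label{thm:stab}
Let $\gamma$ be a two-lobed rod and $\varepsilon>0$. Then there is $\delta>0$ such that every smooth closed solution $\eta$ of \eqref{eq:VFE} with $\|\eta(0,\cdot)-\gamma\|_{W^{1,2}}<\delta$ satisfies
\[
 \inf_{R\in SO(3),\ b\in\R^3,\ x_0\in\R}\|R\eta(t,\cdot+x_0)+b-\gamma\|_{W^{1,2}}<\varepsilon\quad\text{for all }t.
\]
\end{theorem}

Our proofs do not compare critical points. Instead we attach to every closed curve its \textit{discriminant} $\Delta$, an entire function of exponential type at most $L$ with $|\Delta|\leq1$ on $\R$. Its first Taylor coefficients encode $a$ and $v$. A degree argument shows that the discriminant of a two-lobed rod oscillates between $\pm1$ so often that no other function of this class has the same coefficients. We then recover the curve from its discriminant.

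The discriminant is a standard object in the integrable theory of \eqref{eq:VFE}. We refer to \cite{Takh} for the underlying linear system, to \cite{GS} for its relation to closedness, to \cite{CI05} for the spectral description of rods, and to \cite{CKPP} for the place of $\cA$ and $\cV$ in this theory. The comparison by oscillation follows the classical method of Chebyshev and Bernstein (cf.\ \cite{Boas}). A related use of Chebyshev approximation for products in $SU(2)$ appears in quantum control \cite{LYC}.

The paper proceeds as follows. Section~\ref{sec:prelim} introduces the rods and the discriminant. In Section~\ref{sec:rods} we show that there are enough two-lobed rods and study their discriminants. Theorems~\ref{thm:main}, \ref{thm:ineq} and \ref{thm:stab} are proved in Sections~\ref{sec:min}, \ref{sec:ineq} and \ref{sec:stab}, respectively. The appendices collect the facts on elliptic and entire functions that we use.

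\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
We set $e:=(0,0,1)$ and write $x_\perp:=x-\langle x,e\rangle e$. We identify $\R^3$ with the imaginary quaternions, so that $xy=-\langle x,y\rangle+x\times y$. For a quaternion-valued function, $\Re$ and $\Im$ denote the scalar and the vector part, also after analytic continuation. Unless stated otherwise, curves are parametrized by arclength and $\tau:=\gamma'$.

\subsection{Rods}
Consider the system
\begin{equation}\label{eq:rod}
 \tau'=X\times\tau,\qquad X'=e\times\tau,\qquad|\tau|=1,
\end{equation}
and put $w:=\langle\tau,e\rangle$. Differentiation shows that
\[
 \alpha:=\langle X,\tau\rangle,\qquad\beta:=\langle X,e\rangle,\qquad H:=|X|^2+2w
\]
are constant. A primitive $\gamma$ of $\tau$ is called a \textit{rod}. Since $X-e\times\gamma$ is constant, we may and do translate $\gamma$ so that
\begin{equation}\label{eq:X}
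 X=e\times\gamma+\beta e .
\end{equation}
The square of $w'=\langle X\times\tau,e\rangle$ is the Gram determinant of $(\tau,X,e)$. Hence
\begin{equation}\label{eq:G}
 w'^2=G(w):=(H-2w)(1-w^2)-\alpha^2-\beta^2+2\alpha\beta w,
\end{equation}
and from \eqref{eq:rod} we also get
\begin{equation}\label{eq:w''}
 w''=w^2-1+\alpha\beta-|X|^2w=\tfrac12G'(w).
\end{equation}

\begin{lemma}\label{lem:congruent}
Suppose that two solutions of \eqref{eq:rod} have the same $\alpha,\beta,H$, and that their functions $w$ have a common critical value, taken at $s_1$ and $s_2$, respectively. Then the solutions differ by the shift $s_2-s_1$ and a rotation around $e$.
\end{lemma}

\begin{proof}
At these points the two triples $(\tau,X,e)$ are linearly dependent and have the same Gram matrix. They are thus related by an element of $SO(3)$, which fixes $e$. Now use uniqueness for \eqref{eq:rod}.
\end{proof}

\subsection{Two-lobed rods}
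Let $q\in(0,q_*]$ and $1\leq h\leq\E/(\K-\E)$, where $\K=\K(q)$ and $\E=\E(q)$. Define
\begin{gather*}
 D:=h\K/\E,\qquad w_1:=h-D,\qquad w_2:=h-(1-q^2)D,\qquad \ell:=2\K\sqrt{2/D},\\
 m_\pm:=\sqrt{2(1\pm w_1)(1\pm w_2)(h\pm1)},\\
 \alpha:=\tfrac12(m_++m_-),\qquad\beta:=\tfrac12(m_+-m_-),\qquad H:=2(w_1+w_2+h).
\end{gather*}
By \eqref{eq:EK} we have $-1\leq w_1<0<w_2<-w_1$. With these constants
\begin{equation}\label{eq:roots}
 G(w)=2(w-w_1)(w-w_2)(w-h),
\end{equation}
because both cubics start with $2w^3-Hw^2$ and take the values $-m_\mp^2$ at $w=\pm1$.

Assume first that $w_1>-1$. Choose a unit vector $\tau(0)$ with $\langle\tau(0),e\rangle=w_1$, and choose $X(0)\in\operatorname{span}\{\tau(0),e\}$ with $\langle X(0),\tau(0)\rangle=\alpha$ and $\langle X(0),e\rangle=\beta$. Since both the Gram determinant and $G(w_1)$ vanish, we have $|X(0)|^2=H-2w_1$. Let $\gamma_{q,h}$ be the corresponding rod. By \eqref{eq:w''} and \eqref{eq:roots},
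\begin{equation}\label{eq:w}
 w(s)=h-D\dn^2\big(\sqrt{D/2}\,s,q\big).
\end{equation}
This function has minimal period $\ell$ and, by \eqref{eq:means}, mean value zero. According to Lemma~\ref{lem:congruent}, the shift by $\ell$ acts on $(\tau,X)$ as a rotation around $e$. The polar angle of $\tau_\perp$ has the derivative
\[
 \frac{\langle\tau\times\tau',e\rangle}{1-w^2}=\frac{\beta-\alpha w}{1-w^2}=\frac{m_+}{2(1+w)}-\frac{m_-}{2(1-w)},
\]
so the angle of this rotation is
\begin{equation}\label{eq:Psi}
 \Psi(q,h):=\int_{w_1}^{w_2}\Big(\frac{m_+}{1+w}-\frac{m_-}{1-w}\Big)\frac{\mathrm{d}w}{\sqrt{G(w)}}.
\end{equation}

If $q=q_*$, then necessarily $h=1$, $D=2$, $w_1=-1$ and $\alpha=\beta=0$. In this case we consider the \textit{figure-eight elastica}
\[
 \gamma_*(s):=\Big(2q_*\cn(s,q_*),\ 0,\ s-2\int_0^s\dn^2(\sigma,q_*)\dd\sigma\Big).
\]
Direct differentiation shows that it is a rod with these constants and that \eqref{eq:w} holds. The shift by $\ell=2\K(q_*)$ acts as the rotation by $\pi$ around $e$.

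\begin{definition}[Two-lobed rod]\label{def:rod}
A \textit{two-lobed rod} is the restriction to $[0,2\ell]$ either of $\gamma_*$, or of a rod $\gamma_{q,h}$ with $w_1>-1$ and $\Psi(q,h)=\pi$.
\end{definition}

\begin{lemma}\label{lem:Lav}
A two-lobed rod is a smooth closed curve, and
\begin{equation}\label{eq:Lav}
 L=2\ell,\qquad a=\ell\alpha,\qquad
 v=\int_0^{2\ell}w^2\dd s=2\ell D^2\Big(\frac{2(2-q^2)\E}{3\K}-\frac{1-q^2}{3}-\frac{\E^2}{\K^2}\Big).
\end{equation}
We have $\alpha>0$ except for $\gamma_*$, for which $a=0$, $L=4\K(q_*)$ and $v=\frac43\K(q_*)$.
\end{lemma}

\begin{proof}
By \eqref{eq:X} we have $\gamma_\perp(s+\ell)=-\gamma_\perp(s)$, while $\langle\gamma,e\rangle$ is $\ell$-periodic. Hence $\gamma$ is closed and invariant under the half-turn around $e$, so that $\cA$ and $\cV$ are parallel to $e$. Using \eqref{eq:X}, $|\gamma_\perp|^2=H-\beta^2-2w$ and $\int_0^Lw\dd s=0$, we find
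\[
 \langle\cA,e\rangle=\frac12\int_0^L(\alpha-\beta w)\dd s=\ell\alpha,\qquad
 \langle\cV,e\rangle=-\frac12\int_0^L|\gamma_\perp|^2w\dd s=\int_0^Lw^2\dd s .
\]
The last integral is evaluated by \eqref{eq:means}. Finally, $w_1>-1$ implies $m_+>0$ and thus $\alpha>0$.
\end{proof}

\subsection{The discriminant of a closed curve}
For a closed Lipschitz curve $\gamma$ of length $L$, let $Q(\lambda,s)$ solve
\begin{equation}\label{eq:Q}
 Q'=\lambda Q\gamma',\qquad Q(\lambda,0)=1 .
\end{equation}
We call $M(\lambda):=Q(\lambda,L)$ the \textit{monodromy} and $\Delta_\gamma:=\Re M$ the \textit{discriminant} of $\gamma$. Moving the base point to $s$ replaces $M$ by $Q(\lambda,s)^{-1}MQ(\lambda,s)$, and rotating $\gamma$ also conjugates $M$. Therefore $\Delta_\gamma$ is invariant under proper rigid motions and orientation-preserving reparametrizations.

\begin{lemma}\label{lem:disc}
The components of $M$ are entire, real on $\R$, and bounded by $\exp(L|\Im\lambda|)$. For $\lambda\in\R$ we have $|M(\lambda)|=1$. As $\lambda\to0$,
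\begin{equation}\label{eq:Taylor}
 \Delta_\gamma(\lambda)=\begin{cases}1-2a^2\lambda^4-8av\lambda^5+O(\lambda^6)&\text{if }a>0,\\ 1-8v^2\lambda^6+O(\lambda^7)&\text{if }a=0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
In the usual representation of quaternions by complex $2\times2$ matrices, $\tau$ is skew-Hermitian of norm one. This gives the first two assertions. For the last one we may assume $\gamma(0)=0$. Then $Q=1+\lambda\gamma+\lambda^2Q_2+\lambda^3Q_3+\dots$ with
\[
 Q_2(s)=-\tfrac12|\gamma(s)|^2+\int_0^s\gamma\times\tau\dd\sigma,\qquad Q_3'=Q_2\tau .
\]
Thus $Q_2(L)=2\cA$, and an integration by parts yields
\[
 \Im Q_3(L)=-\frac12\int_0^L|\gamma|^2\tau\dd s+\int_0^L\gamma\times(\gamma\times\tau)\dd s=4\cV .
\]
Hence $\Im M=2\cA\lambda^2+4\cV\lambda^3+O(\lambda^4)$. Since $\Delta_\gamma=(1-|\Im M|^2)^{1/2}$ for small real $\lambda$, we obtain \eqref{eq:Taylor}.
\end{proof}

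\begin{lemma}\label{lem:angle}
Suppose that $M(\lambda)=\cos\theta(\lambda)+\sin\theta(\lambda)\,N_0(\lambda)$ for $\lambda\in\R$, with smooth maps $\theta:\R\to\R$ and $N_0:\R\to S^2$. Put $N:=Q^{-1}N_0Q$. Then
\[
 \theta'(\lambda)=\int_0^L\langle\tau(s),N(\lambda,s)\rangle\dd s .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Q} we have $(\partial_\lambda M)M^{-1}=\int_0^LQ\tau Q^{-1}\dd s$. On the other hand,
\[
 (\partial_\lambda M)M^{-1}=\theta'N_0+\sin\theta\,(\partial_\lambda N_0)M^{-1},
\]
and the last term is a vector orthogonal to $N_0$. Take the inner product with $N_0$.
\end{proof}

\section{Fundamental properties of two-lobed rods}\label{sec:rods}

\subsection{Existence for all data}
First we check that two-lobed rods realize every value of the scale-invariant quotient $a^3/v^2$.

\begin{lemma}\label{lem:exist}
For every $\rho\in[0,\infty)$ there is a two-lobed rod with $a^3/v^2=\rho$.
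\end{lemma}

\begin{proof}
For $\rho=0$ take $\gamma_*$. Let $\rho>0$, and consider the region
\[
 0<q<q_*,\qquad 1\leq h\leq\bar h(q):=\min\{3,\E/(\K-\E)\}.
\]

\textbf{Step 1} (\textsl{The closing condition})\textbf{.}
If $w_1>-1$, then
\[
 \mathrm{d}\nu_\pm:=\frac{\sqrt{(1\pm w_1)(1\pm w_2)}}{\pi(1\pm w)\sqrt{(w-w_1)(w_2-w)}}\dd w
\]
are probability measures on $[w_1,w_2]$. By \eqref{eq:roots} and \eqref{eq:Psi},
\[
 \Psi=\pi(I_+-I_-),\qquad I_\pm:=\int\sqrt{\frac{h\pm1}{h-w}}\dd\nu_\pm .
\]
As $w_1\to-1$, the measure $\nu_+$ converges weakly to the Dirac measure at $-1$. So $\Psi$ extends continuously to the whole region, with $I_+=1$ where $w_1=-1$.

If $h=1$, then $I_-=0$ and $I_+>1$, hence $\Psi>\pi$. If $w_1=-1$, then $h>1$ and $I_->0$, hence $\Psi<\pi$. If $h=3$, then $I_+\leq\sqrt2$ and $I_-\geq1/\sqrt2$, hence again $\Psi<\pi$. Thus $\Psi<\pi$ for $h=\bar h(q)$.

\textbf{Step 2} (\textsl{The quotient})\textbf{.}
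Define $J:=(\ell\alpha)^3\big(\int_0^{2\ell}w^2\dd s\big)^{-2}$, with $w$ given by \eqref{eq:w}. This function is continuous on the region. The following limits are uniform in $h$. As $q\to0$ we have $w_1,w_2\to0$ and $\liminf\alpha\geq1$, while $\ell$ stays between positive constants. Hence $J\to\infty$. As $q\to q_*$ we have $h\to1$, $w_1\to-1$, $\alpha\to0$ and $\int_0^{2\ell}w^2\dd s\to\frac43\K(q_*)$. Hence $J\to0$.

For small $\varepsilon>0$, the part of the region with $\varepsilon\leq q\leq q_*-\varepsilon$ is a topological rectangle. The function $\Psi-\pi$ has opposite signs on one pair of opposite sides, and $J-\rho$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem they have a common zero, and by Step~1 it satisfies $w_1>-1$. The claim follows from \eqref{eq:Lav}.
\end{proof}

\subsection{The discriminant of a two-lobed rod}\label{sec:discrod}
Fix a two-lobed rod $\gamma$, write $\Delta:=\Delta_\gamma$, and set
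\[
 Y(\lambda,s):=\lambda^2\tau(s)+\tfrac12\lambda X(s)+\tfrac14e .
\]
Then \eqref{eq:rod} says that
\begin{equation}\label{eq:Lax}
 Y'=2\lambda\,Y\times\tau ,
\end{equation}
or equivalently that $QYQ^{-1}$ does not depend on $s$. For real $\lambda$,
\begin{equation}\label{eq:P}
 |Y|^2=P(\lambda):=\lambda^4+\alpha\lambda^3+\tfrac14H\lambda^2+\tfrac14\beta\lambda+\tfrac1{16}.
\end{equation}
The vector $Y$ has no zero, even for complex $\lambda$. Otherwise $Y(\lambda,\cdot)\equiv0$ by \eqref{eq:Lax}, so $\tau,X,e$ would be linearly dependent for all $s$, and $w$ would be constant.

Since $Y$ is $L$-periodic in $s$, the monodromy commutes with $Y(\lambda,0)$. Hence there is an entire function $W$ with $\Im M=W\,Y(\cdot,0)$. By Lemma~\ref{lem:disc},
\begin{equation}\label{eq:Wbound}
 |W(\lambda)|\leq C(1+|\lambda|)^{-2}\exp(L|\Im\lambda|).
\end{equation}
For real $\lambda$ put $N:=Y/\sqrt P$. Then $M=\cos\theta+\sin\theta\,N(\cdot,0)$ for a smooth function $\theta$ with $\theta(0)=0$. Lemma~\ref{lem:angle} and $\int_0^Lw\dd s=0$ give
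\begin{equation}\label{eq:theta}
 \Delta=\cos\theta,\qquad W=\frac{\sin\theta}{\sqrt P},\qquad
 \theta'=\int_0^L\langle\tau,N\rangle\dd s=\frac{L\lambda(\lambda+\alpha/2)}{\sqrt{P(\lambda)}} .
\end{equation}
In particular $\theta'=L+O(\lambda^{-2})$ as $\lambda\to\pm\infty$. The next lemma is the place where the number of lobes enters.

\begin{lemma}[Total phase shift]\label{lem:degree}
We have $\int_\R(L-\theta')\dd\lambda=4\pi$.
\end{lemma}

\begin{proof}
With $\mu=1/\lambda$ we have $N=Z/|Z|$, where $Z:=\tau+\frac12\mu X+\frac14\mu^2e$. So $N$ extends to a smooth map from the torus $(\R\cup\{\infty\})\times(\R/L\Z)$ to $S^2$. By \eqref{eq:Lax} its Jacobian is
\[
 \langle N,\partial_\lambda N\times\partial_sN\rangle=2\lambda\,\partial_\lambda\langle N,\tau\rangle .
\]
Since $1-\langle N,\tau\rangle=O(\lambda^{-2})$, an integration by parts in $\lambda$ shows that
\[
 2\pi\deg N=\int_\R\int_0^L\big(1-\langle N,\tau\rangle\big)\dd s\dd\lambda=\int_\R(L-\theta')\dd\lambda .
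\]
In particular $\deg N>0$. It remains to prove that $\deg N\in\{0,\pm2\}$.

Consider a preimage of $-e$. It has $\lambda\neq0$, so we may use the coordinate $\mu$. At this point $\tau_\perp=-\frac12\mu X_\perp$ and $\langle Z,e\rangle<0$. We have $X_\perp\neq0$, since otherwise $(\tau,X)$ would be an equilibrium of \eqref{eq:rod}. Thus $\mu$ is determined by $s$. Moreover, $w'=\langle X_\perp\times\tau_\perp,e\rangle=0$. Inserting $1-w^2=\frac14\mu^2|X_\perp|^2$ and $\alpha=\beta w-\frac12\mu|X_\perp|^2$ into \eqref{eq:w''}, we find
\[
 w''=-|X_\perp|^2\langle Z,e\rangle>0 .
\]
By \eqref{eq:w} this forces $s\in\{0,\ell\}$. The preimage is a regular point, because there
\[
 (\partial_\mu Z)_\perp=\tfrac12X_\perp\quad\text{and}\quad
 \partial_sZ=(X+\tfrac12\mu e)\times Z=\langle Z,e\rangle\,X_\perp\times e
\]
are linearly independent. Finally, the shift $s\mapsto s+\ell$ acts on $N$ as a rotation around $e$. So $-e$ has either no preimage, or two preimages of the same sign.
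\end{proof}

By \eqref{eq:theta}, the function $\theta$ is strictly increasing on $(-\infty,-\alpha/2]$ and on $[0,\infty)$, and decreasing in between. We can therefore define an increasing sequence $\{x_k\}_{k\in\Z}$ by
\[
 \theta(x_k)=k\pi,\qquad x_k\leq-\alpha/2\ \text{ for }k\leq0,\qquad x_k>0\ \text{ for }k\geq1 .
\]
Then $\Delta(x_k)=(-1)^k$. All $x_k$ are nonzero, except that $x_0=0$ if $\alpha=0$.

For large $t$ the number of these points in $[-t,t]$ is
\[
 n(t)=\lfloor\theta(t)/\pi\rfloor+\lfloor-\theta(-t)/\pi\rfloor+1 .
\]
The function $y\mapsto\lfloor y\rfloor-y+\frac12$ has a bounded primitive, and $\theta'=L+O(\lambda^{-2})$. Hence replacing $\lfloor y\rfloor$ by $y-\frac12$ changes $\int_1^rn(t)t^{-1}\dd t$ only by a bounded amount. Since $\theta(t)-\theta(-t)=2Lt-4\pi+O(1/t)$ by Lemma~\ref{lem:degree}, we conclude that
\begin{equation}\label{eq:count}
 \int_1^r\frac{n(t)}{t}\dd t=\frac{2Lr}{\pi}-4\log r+O(1)\qquad(r\to\infty).
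\end{equation}
Below, $\cN_F$ denotes the integrated counting function of the zeros of an entire function $F$, see Appendix~\ref{app:entire}.

\begin{lemma}\label{lem:W}
All zeros of $W$ are real, and $\cN_W(r)=2Lr/\pi-2\log r+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $W$ vanishes at every $x_k$. At the origin it vanishes to order two if $\alpha>0$ and to order three if $\alpha=0$. These are $n(t)+2$ zeros in $[-t,t]$, and by \eqref{eq:count} they contribute $2Lr/\pi-2\log r+O(1)$ to $\cN_W(r)$. In view of \eqref{eq:Wbound} and \eqref{eq:Jensen}, there is no further zero.
\end{proof}

\section{Minimality and uniqueness}\label{sec:min}

We keep the notation of Section~\ref{sec:discrod}. The first result says that $\Delta$ is determined by a few Taylor coefficients.

\begin{proposition}[Extremality of the discriminant]\label{prop:compare}
Let $F$ be an entire function with $|F(\lambda)|\leq C\exp(L|\Im\lambda|)$ and $F(\R)\subset[-1,1]$. Suppose that, as $\lambda\to0$,
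\[
 F-\Delta=O(\lambda^6)\ \text{ if }\alpha>0,\qquad F-\Delta=O(\lambda^7)\ \text{ if }\alpha=0 .
\]
Then $F=\Delta$.
\end{proposition}

\begin{proof}
The entire function $\Phi:=(\Delta-F)/\lambda^6$ satisfies $(-1)^k\Phi(x_k)\geq0$ for all $k\in\Z$. For $x_k\neq0$ this follows from $\Delta(x_k)=(-1)^k$ and $|F(x_k)|\leq1$. If $x_0=0$, then $\alpha=0$ and $\Phi(x_0)=0$.

Assume that $\Phi\not\equiv0$. By Lemma~\ref{lem:alternation}, $\Phi$ has at least $n(t)-1$ zeros in $[-t,t]$. So \eqref{eq:count} gives
\[
 \cN_\Phi(r)\geq\frac{2Lr}{\pi}-5\log r-C .
\]
On the other hand $|\Phi(\lambda)|\leq C(1+|\lambda|)^{-6}\exp(L|\Im\lambda|)$, and \eqref{eq:Jensen} yields $\cN_\Phi(r)\leq2Lr/\pi-6\log r+C$. This is impossible for large $r$.
\end{proof}

Next we show that $\Delta$ determines the curve. No regularity of the competitor is assumed.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $\tilde\gamma$ be a closed Lipschitz curve of length $\tilde L\leq L$ with $\Delta_{\tilde\gamma}=\Delta$. Then $\tilde L=L$, and the arclength parametrization of $\tilde\gamma$ agrees with $\gamma$ up to a proper rigid motion and a shift of the parameter.
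\end{proposition}

\begin{proof}
Quantities that belong to $\tilde\gamma$ carry a tilde. Note that $\tilde L>0$, since $\Delta$ is not constant.

\textbf{Step 1} (\textsl{A polynomial vector field along $\tilde\gamma$})\textbf{.}
Let $\tilde M_s=\tilde Q^{-1}\tilde M\tilde Q$ be the monodromy with base point $s$. On $\R$ we have
\[
 |\Im\tilde M_s|^2=1-\Delta^2=W^2P .
\]
Since all zeros of $W$ are real, $\tilde Y(\cdot,s):=\Im\tilde M_s/W$ is entire, and $|\tilde Y|^2=P$ on $\R$.

Let $y\not\equiv0$ be a component of $\tilde Y(\cdot,s)$. By Lemma~\ref{lem:disc} and \eqref{eq:Jensen} we have $\cN_W(r)+\cN_y(r)\leq2Lr/\pi+C$. Lemma~\ref{lem:W} then shows that $y$ has at most two zeros. As an entire quotient of functions of order at most one, $y$ has order at most one. Hadamard's theorem gives $y=p(\lambda)\exp(c\lambda)$ with a polynomial $p$ of degree at most two. Here $c$ is real because $y$ is real on $\R$, and $c=0$ because $y^2\leq P$ on $\R$. We may thus write
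\[
 \tilde Y(\lambda,s)=\lambda^2T(s)+\tfrac12\lambda\tilde X(s)+\tfrac14\Omega(s),
\]
where $|T|=|\Omega|=1$ by \eqref{eq:P}.

\textbf{Step 2} (\textsl{The curve $\tilde\gamma$ is a rod})\textbf{.}
We have $\tilde Y(\lambda,s)=\tilde Q^{-1}\tilde Y(\lambda,0)\tilde Q$. Hence $T,\tilde X,\Omega$ are Lipschitz and $\tilde L$-periodic, and $\tilde Y'=2\lambda\tilde Y\times\tilde\tau$ almost everywhere. Comparing coefficients, we get
\[
 T'=\tilde X\times\tilde\tau,\qquad\tilde X'=\Omega\times\tilde\tau,\qquad\Omega'=0 .
\]
After a rotation we may assume $\Omega=e$. By \eqref{eq:theta} we have $\tilde M=\cos\theta+\sin\theta\,\tilde Y(\cdot,0)/\sqrt P$ on $\R$. We apply Lemma~\ref{lem:angle} to $\tilde\gamma$ and let $\lambda\to\infty$. This yields
\[
 L=\int_0^{\tilde L}\langle\tilde\tau,T\rangle\dd s\leq\tilde L\leq L .
\]
Therefore $\tilde L=L$ and $\tilde\tau=T$ almost everywhere, so that $(\tilde\tau,\tilde X)$ solves \eqref{eq:rod}.

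\textbf{Step 3} (\textsl{Conclusion})\textbf{.}
By \eqref{eq:P} the two rods have the same constants $\alpha,\beta,H$. Since $\tilde\gamma$ is closed, $\tilde w$ has mean value zero. By \eqref{eq:G} its minimum is thus a nonpositive root of $G$, and by \eqref{eq:roots} it equals $w_1=\min w$. Lemma~\ref{lem:congruent} finishes the proof.
\end{proof}

We are now able to classify the minimizers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be any two-lobed rod, and let $\tilde\gamma$ be a closed curve with the same $a$ and $v$ and with $L[\tilde\gamma]\leq L[\gamma]$. By Lemma~\ref{lem:Lav}, $a=0$ holds exactly if $\alpha=0$. Lemma~\ref{lem:disc} therefore shows that $F=\Delta_{\tilde\gamma}$ satisfies the assumptions of Proposition~\ref{prop:compare}. Hence $\Delta_{\tilde\gamma}=\Delta_\gamma$, and by Proposition~\ref{prop:rigid} the two curves are properly congruent. Thus every two-lobed rod is the unique minimizer for its own data.

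Now let $(A,V)$ be given with $v\neq0$. Using $\gamma\mapsto-\gamma$ if necessary, we may assume $v>0$. By Lemma~\ref{lem:exist}, some dilate of a two-lobed rod has the invariants $a$ and $v$, and a proper rigid motion moves it into $\mathcal{C}(A,V)$. This proves (ii) and (iii).

If $v=0$, then $a>0$, and $\mathcal{C}(A,V)$ contains a circle of area $a$. The classical isoperimetric inequality for the signed area, applied to the projection along $A$, gives $L^2\geq4\pi a$. Equality holds only for once covered circles. This proves (i).
\end{proof}

\section{Sharp inequalities}\label{sec:ineq}

For Theorem~\ref{thm:ineq} it is convenient to pass to a function whose Taylor coefficients are linear in $a$ and $v$.

\begin{lemma}\label{lem:g}
For every closed Lipschitz curve there is an entire function $g$, real on $\R$, such that
\[
 |g(\lambda)|\leq\exp(\tfrac12L|\Im\lambda|),\qquad g(\lambda)=a\lambda^2+2|v|\lambda^3+O(\lambda^4).
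\]
\end{lemma}

\begin{proof}
The function $f:=\frac12(1-\Delta_\gamma)$ maps $\R$ into $[0,1]$. By Proposition~\ref{prop:Akhiezer} we have $f=|\varphi|^2$ on $\R$, where $\varphi$ is entire and $|\varphi(\lambda)|\leq\exp(\frac12L|\Im\lambda|)$. By \eqref{eq:Taylor}, $\varphi=\varphi_2\lambda^2+\varphi_3\lambda^3+\dots$ with $|\varphi_2|=a$. We may multiply $\varphi$ by a constant of modulus one. If $a>0$, we arrange $\varphi_2=a$, and then \eqref{eq:Taylor} gives $\Re\varphi_3=2v$. If $a=0$, we arrange $\varphi_3=2v$. Set $g(\lambda):=\frac12\big(\varphi(\lambda)+\overline{\varphi(\bar\lambda)}\big)$, and replace $\lambda$ by $-\lambda$ if $v<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $g$ be as in Lemma~\ref{lem:g}.

\textbf{Step 1} (\textsl{Proof of \eqref{eq:ineq1}})\textbf{.}
After scaling we have $L=2\pi$, and the claim becomes $a+\sqrt3|v|\leq\pi$. Consider the even entire functions
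\[
 g_0(\lambda):=-\cos\Big(\pi\sqrt{\lambda^2+\tfrac14}\Big)=\pi\lambda^2+O(\lambda^4),\qquad
 S(\lambda):=\frac{\sin\big(\pi\sqrt{\lambda^2+1/4}\big)}{\sqrt{\lambda^2+1/4}} .
\]
We have $S(0)=2$. The zeros of $S$ are $\lambda_j:=\operatorname{sgn}(j)\sqrt{j^2-1/4}$ for $j\in\Z\setminus\{0\}$, and
\[
 S'(\lambda_j)=(-1)^j\pi\lambda_j/j^2,\qquad g_0(\lambda_j)=(-1)^{j+1},\qquad\lambda_1=\sqrt3/2 .
\]
On the circles $|\lambda|=k+\frac12$ with large integers $k$ we have $|S(\lambda)|\geq c|\lambda|^{-1}\exp(\pi|\Im\lambda|)$. So the function $(\lambda+\lambda_1)g(\lambda)/(\lambda^4S(\lambda))$ is $O(k^{-2})$ there, and its residues sum to zero. This reads
\[
 \frac{a+\sqrt3|v|}{2}=\sum_{j\neq0}c_j(-1)^{j+1}g(\lambda_j),\qquad c_j:=\frac{j^2(\lambda_j+\lambda_1)}{\pi\lambda_j^5}.
\]
Here $c_{-1}=0$ and all other $c_j$ are positive. The same computation for $g_0$ gives $\sum c_j=\pi/2$. Since $|g|\leq1$ on $\R$, we obtain $a+\sqrt3|v|\leq\pi$.

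If equality holds, then $g(\lambda_j)=g_0(\lambda_j)=\pm1$ for all $j\neq-1$. These points are extrema of both functions on $\R$, hence double zeros of $g-g_0$. By \eqref{eq:Jensen} with $\sigma=\pi$ we get $g=g_0$. So $v=0$ and $a=\pi$, and the curve is a once covered circle.

\textbf{Step 2} (\textsl{Optimality of the constant})\textbf{.}
For $t\in[0,2\pi]$ and small $\varepsilon>0$ let
\[
 \gamma_\varepsilon(t):=\big((1+2\varepsilon\cos2t)\cos t,\ (1+2\varepsilon\cos2t)\sin t,\ \sqrt3\,\varepsilon\sin2t\big).
\]
By symmetry $\cA$ is parallel to $e$, and we compute
\[
 a=\pi(1+2\varepsilon^2),\qquad|v|=4\sqrt3\,\pi\varepsilon^2,\qquad L=2\pi+14\pi\varepsilon^2+O(\varepsilon^3).
\]
Thus both sides of \eqref{eq:ineq1} equal $48\pi^2\varepsilon^2+O(\varepsilon^3)$.

\textbf{Step 3} (\textsl{Proof of \eqref{eq:ineq2}})\textbf{.}
By Lemma~\ref{lem:Lav}, equality holds for $\gamma_*$. By scaling it therefore suffices to show that a curve with $|v|=v[\gamma_*]$ and $L\leq L[\gamma_*]$ is congruent to $\gamma_*$.

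Let $g_{\rm ev}$ and $g_{\rm odd}$ be the even and odd parts of $g$. Then $|g_{\rm ev}|+|g_{\rm odd}|\leq1$ on $\R$. We apply Proposition~\ref{prop:compare} to the rod $\gamma_*$ and the function
\[
 F:=1-2g_{\rm odd}^2=1-8v^2\lambda^6+O(\lambda^8),
\]
and obtain $F=\Delta_{\gamma_*}$. Hence $|g_{\rm odd}(x_k)|=1$ for all odd $k$, so $g_{\rm ev}$ has double zeros at these points. If $g_{\rm ev}\not\equiv0$, then \eqref{eq:count} gives $\cN_{g_{\rm ev}}(r)\geq2L[\gamma_*]r/\pi-O(\log r)$. This contradicts \eqref{eq:Jensen} with $\sigma=L/2$. Thus $g_{\rm ev}\equiv0$ and $a=0$, and the claim follows from Theorem~\ref{thm:main}~(iii).
\end{proof}

\section{Stability under the vortex filament equation}\label{sec:stab}

Proposition~\ref{prop:rigid} also applies to limits of solutions of \eqref{eq:VFE}, because the discriminant is conserved. The latter fact is classical \cite{Takh}, and we include the short computation.

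\begin{proof}[Proof of Theorem~\ref{thm:stab}]
A smooth closed solution of \eqref{eq:VFE} preserves the arclength element, and its tangent satisfies $\partial_t\tau=\tau\times\tau''$. With $B:=\lambda\tau\times\tau'+2\lambda^2\tau$ we get
\[
 \big((\partial_tQ)Q^{-1}-QBQ^{-1}\big)'=Q\big(\lambda\partial_t\tau-B'-2\lambda\tau\times B\big)Q^{-1}=0 .
\]
Evaluating at both ends of the curve gives $\partial_tM=MB_0-B_0M$, where $B_0:=B|_{s=0}$. Hence $\Re M$ does not depend on $t$.

We also note that the discriminants converge pointwise if closed curves $\R/\Z\to\R^3$ converge uniformly with bounded Lipschitz constants. Indeed, the derivatives then converge weakly$^*$ and the solutions of \eqref{eq:Q} are equi-Lipschitz, so one can pass to the limit in the integrated equation.

Suppose that the theorem is false. Then there are solutions $\eta_n$ with $\eta_n(0,\cdot)\to\gamma$ in $W^{1,2}$ and times $t_n$ at which the infimum in the statement is at least $\varepsilon$. Put $\gamma_n:=\eta_n(t_n,\cdot)-\eta_n(t_n,0)$. By the above,
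\[
 |\gamma_n'|\equiv L[\gamma_n]\to L[\gamma]\qquad\text{and}\qquad\Delta_{\gamma_n}=\Delta_{\eta_n(0,\cdot)}\to\Delta_\gamma .
\]
A subsequence converges uniformly, and weakly in $W^{1,2}$, to a closed curve $\tilde\gamma$ with $|\tilde\gamma'|\leq L[\gamma]$ and $\Delta_{\tilde\gamma}=\Delta_\gamma$. By Proposition~\ref{prop:rigid} we have $L[\tilde\gamma]=L[\gamma]$. So $\tilde\gamma$ has constant speed, and it agrees with $\gamma$ up to a proper rigid motion and a shift. Since $\|\gamma_n'\|_{L^2}\to\|\tilde\gamma'\|_{L^2}$, the convergence is strong in $W^{1,2}$. This contradicts the choice of $t_n$.
\end{proof}

\appendix

\section{Elliptic integrals and functions}

For $q\in(0,1)$ the complete elliptic integrals are
\[
 \K(q):=\int_0^{\pi/2}\frac{\mathrm{d}\phi}{\sqrt{1-q^2\sin^2\phi}},\qquad
 \E(q):=\int_0^{\pi/2}\sqrt{1-q^2\sin^2\phi}\dd\phi .
\]
The quotient $\E/\K$ decreases strictly from $1$ to $0$, and it equals $\frac12$ at $q_*$. Moreover,
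\begin{equation}\label{eq:EK}
 1-q^2<\E/\K<1-\tfrac12q^2 .
\end{equation}
The Jacobian functions $\sn(\cdot,q)$ and $\cn(\cdot,q)$ change sign under the shift by $2\K$, while $\dn(\cdot,q)=(1-q^2\sn^2(\cdot,q))^{1/2}$ has minimal period $2\K$. We use the integrals (cf.\ \cite{BF})
\begin{equation}\label{eq:means}
 \int_0^{\K}\dn^2(s,q)\dd s=\E,\qquad\int_0^{\K}\dn^4(s,q)\dd s=\frac{2(2-q^2)\E-(1-q^2)\K}{3}.
\end{equation}

\section{Entire functions}\label{app:entire}

For an entire function $F\not\equiv0$ let $n_F(t)$ be the number of zeros in $\{|\lambda|\leq t\}$, counted with multiplicity, and let $\cN_F(r):=\int_1^rn_F(t)t^{-1}\dd t$. By Jensen's formula, $\cN_F(r)$ differs by a constant from the mean of $\log|F|$ over $\{|\lambda|=r\}$. Consequently, if $|F(\lambda)|\leq C(1+|\lambda|)^{-m}\exp(\sigma|\Im\lambda|)$, then
\begin{equation}\label{eq:Jensen}
 \cN_F(r)\leq\frac{2\sigma r}{\pi}-m\log r+C'\qquad\text{for all }r\geq1 .
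\end{equation}

\begin{lemma}\label{lem:alternation}
Let $\Phi\not\equiv0$ be entire and real on $\R$. If $y_0<\dots<y_m$ and $(-1)^k\Phi(y_k)\geq0$ for all $k$, then $\Phi$ has at least $m$ zeros in $[y_0,y_m]$, counted with multiplicity.
\end{lemma}

\begin{proof}
Otherwise $\Phi=p\,\Phi_0$, where $\Phi_0>0$ on $[y_0,y_m]$ and $p\not\equiv0$ is a real polynomial of degree less than $m$. The divided difference $\sum_kp(y_k)/\prod_{j\neq k}(y_k-y_j)$ then vanishes. No two of its terms have opposite signs, so $p(y_k)=0$ for all $k$. This contradicts $p\not\equiv0$.
\end{proof}

The following is Akhiezer's extension of the Fej\'er--Riesz theorem, combined with the Phragm\'en--Lindel\"of estimate for bounded functions of exponential type.

\begin{proposition}[{\cite[Theorems 7.5.1 and 6.2.4]{Boas}}]\label{prop:Akhiezer}
Let $f$ be an entire function of exponential type at most $\sigma$ with $0\leq f\leq1$ on $\R$. Then there is an entire function $\varphi$ such that $f=|\varphi|^2$ on $\R$ and $|\varphi(\lambda)|\leq\exp(\frac12\sigma|\Im\lambda|)$ for all complex $\lambda$.
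\end{proposition}

\end{document}
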